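\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Ih}{\mathsf{A}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Central points on curves in Shimura varieties]{Central points on curves in the reduction of Shimura varieties of PEL type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A curve in the reduction of a Shimura variety carries a tower of coverings, in which the points with central Frobenius split completely. We bound the number of these points when the generic Newton polygon has two slopes, in particular for generically ordinary abelian schemes of any dimension. The bound does not depend on the Shimura variety. Over $\FF_{p^n}$ with $n\geq2$, the largest possible limit of such a tower is exactly the harmonic mean of $p^{\lfloor n/2\rfloor}-1$ and $p^{\lceil n/2\rceil}-1$, the constant of Ihara, Zink and Bassa--Beelen--Garcia--Stichtenoth. It is attained on Kottwitz--Rapoport strata of dimension one. Over $\FF_p$ the limit is less than $1$. For other Newton polygons we obtain a bound that depends only on the defect of the $p$-rank.
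\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime and $q=p^n$. Let $C$ be a smooth, projective, geometrically connected curve of genus $g$ over $\FF_q$. Let $A$ be a semistable abelian variety over its function field, and let $E\subset\End(A)\otimes\QQ$ be a number field containing the identity. We write $D$ for the reduced divisor of bad reduction, regard $A$ as an abelian scheme over $C^\circ=C\setminus D$, and put
\[
\chi=2g-2+\deg D.
\]
Such data arise from curves in the special fibers of the moduli spaces of Rapoport and Zink \cite{rz}, or in twisted forms of them. We assume that the geometric monodromy group of $V_\ell A$ is infinite.

Call a closed point $x\in C^\circ$ \emph{central} if the Frobenius endomorphism of $A_x$ lies in $E$. Suppose that the number $N$ of central points in $C^\circ(\FF_q)$ is positive. Level structures of $\ell$-power order, taken modulo scalars, then define a tower of curves $C_i\to C$ over $\FF_q$. The central points split completely in it, and
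\[
\lambda(A):=\lim_{i\to\infty}\frac{|C_i(\FF_q)|}{g(C_i)}=\frac{2N}{\chi},
\]
see Section \ref{SecTower}. Thus $\lambda(A)$ is a lower bound for Ihara's constant $\Ih(q)$, the upper limit of $|X(\FF_q)|/g(X)$ over all curves $X/\FF_q$ as $g(X)\to\infty$.

This is one of the oldest applications of the reduction of Shimura varieties. Drinfeld and Vl\u{a}du\c{t} \cite{dv} showed that $\Ih(q)\leq\sqrt q-1$. For even $n$, Ihara \cite{ihara1} reached this value using supersingular points on Shimura curves. For odd $n$ the value of $\Ih(q)$ is unknown. Put
\[
\gamma(n)=\frac1{p^{\lfloor n/2\rfloor}-1}+\frac1{p^{\lceil n/2\rceil}-1}\quad(n\geq2),\qquad \gamma(1)=\frac{2p}{p-1}.
\]
Zink \cite{zink} obtained $\Ih(p^3)\geq2/\gamma(3)$ from the bad reduction of Shimura surfaces. Bassa, Beelen, Garcia and Stichtenoth \cite{bbgs} obtained $\Ih(p^n)\geq2/\gamma(n)$ for all $n\geq2$ from explicit towers related to Drinfeld modules. For odd $n$ and large $p$, these bounds fall short of $\sqrt q-1$ by a factor of about $\sqrt p/2$. Over prime fields, Serre's class field towers \cite{serre} give only $\Ih(p)\gg\log p$.

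It is natural to look for better curves in larger Shimura varieties. One may choose the group, its ramification at $p$ and the curve freely, and Hartwig \cite{hartwig} describes the Kottwitz--Rapoport (KR) and $p$-rank strata in this generality. Our main result says that none of this freedom helps as long as the generic Newton polygon has two slopes.

For a prime $\mf p\mid p$ of $E$, let $A[\mf p^\infty]$ be the corresponding isogeny factor of the $p$-divisible group of $A$. For a closed point $x$, put $n(x)=[k(x):\FF_p]=n\deg x$.

\begin{thm}\label{ThmA}
Assume that the set $S$ of central points is non-empty. Assume also that for some $\mf p\mid p$ the generic fiber of $A[\mf p^\infty]$ has exactly two slopes. Then
\[
\sum_{x\in S}\gamma(n(x))\deg x\leq\chi .
\]
In particular $\lambda(A)\leq2/\gamma(n)$.
\end{thm}

There is no condition on $\dim A$, on the multiplicities of the slopes, or on the ramification of $E$ at $p$. Ihara's inequality for completely split points \cite{ihara2} has the weight $2/(p^{n(x)/2}-1)$ in place of $\gamma(n(x))$. The two weights agree for even $n(x)$. For odd $n(x)$ ours is larger by a factor of order $\sqrt p$. The following result shows that it cannot be increased when $n(x)\geq2$.

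\begin{thm}\label{ThmB}
For every $n\geq2$ there is a triple $(C,A,E)$ over $\FF_{p^n}$ as in Theorem \ref{ThmA} with $\lambda(A)=2/\gamma(n)$. For $n\geq3$ one can take for $C$ a component of the closure of a one-dimensional KR stratum in a unitary Shimura variety with Iwahori level structure.
\end{thm}

The curves in Theorem \ref{ThmB} are counterparts of those in \cite{ihara1}, \cite{zink} and \cite{bbgs}, and they give no new lower bound for $\Ih(q)$. The new statement is their optimality. We do not bound $\Ih(q)$ itself.

\subsection{Generically ordinary curves}
The hypothesis on the slopes holds for every curve that meets the ordinary locus.

\begin{cor}\label{CorOrd}
If $A$ is generically ordinary, of any dimension, then $\lambda(A)\leq2/\gamma(n)$. Over a prime field, $\lambda(A)\leq1-1/p$.
\end{cor}

\subsection{Curves of lower $p$-rank}
For a general Newton polygon, only the slopes between the two extreme ones affect our bound.

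\begin{thm}\label{ThmC}
Assume that $S\neq\emptyset$. There is a prime $\mf p\mid p$ such that the generic fiber of $A[\mf p^\infty]$ is not isoclinic. For any such $\mf p$, let $m\cdot[E_{\mf p}:\QQ_p]$ be the total height of its isoclinic parts other than those of smallest and largest slope. Then
\[
\sum_{x\in S}p^{-\lfloor n(x)/2\rfloor}\deg x\leq\frac{p+1}{p-1}\,(m+1)\,\chi .
\]
In particular, if the generic $p$-rank of $A$ is $\dim A-c$, then
\[
\lambda(A)\leq 2\,\frac{p+1}{p-1}\,(2c+1)\,p^{\lfloor n/2\rfloor}.
\]
\end{thm}

At Iwahori level, $c$ is determined by the KR stratum containing the generic point of $C$, and \cite{hartwig} gives formulas for it. We do not know whether the factor $m+1$ can be removed.

\subsection{The symplectic and the Hilbert--Blumenthal case}
For odd $n$ the bound improves when the slopes are symmetric.

\begin{cor}\label{CorHB}
Let $n$ be odd, let $E$ be totally real, and suppose that $A$ has an $E$-linear polarization. If $A$ is generically ordinary, or if $[E:\QQ]=\dim A$, then
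\[
\lambda(A)\leq p^{(n-1)/2}-1/p.
\]
\end{cor}

\subsection{The method and earlier work}
The proofs are $p$-adic. In Section \ref{SecGeneral} we choose a lattice in the isocrystal of $A$ on which Frobenius and Verschiebung, normalized by the extreme generic slopes, are integral, and whose reduction is semistable. At a central point the iterates of Verschiebung vanish to a high order, which we estimate sharply. This forces a certain subbundle to be positive. In Sections \ref{SecTwo} and \ref{SecMany} a Kodaira--Spencer map bounds this positivity in terms of $\chi$. Section \ref{SecAbelian} returns to abelian schemes, and Section \ref{SecUnitary} treats the KR strata.

The choice of lattice combines the slope estimates of Katz \cite{katz} with Langton's algorithm \cite{langton}. For $p$-divisible groups of height two, a lattice with non-zero Kodaira--Spencer map is used by Krishnamoorthy \cite{krish}. Harder--Narasimhan slopes of lattices in isocrystals are studied by Kedlaya \cite{kedlaya}. Lu, Sheng and Zuo \cite{lsz} and Tsuzuki \cite{tsuzuki} bound the $p$-rank $0$ locus and the locus where the Newton polygon jumps, respectively. Those loci are defined without reference to the field of definition of their points, which is the essential feature here. Towers with split points were constructed from families of varieties by Frey, Kani and V\"olklein \cite{fkv} and by Rybakov \cite{rybakov}.

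\subsection*{Notation}
The $p$-adic valuation is normalized by $v(p)=1$, and the valuation of a matrix is the least valuation of its entries. Subbundles are saturated. We write $\Omega=\Omega^1_C(\log D)$, a line bundle of degree $\chi$. For a real number $\beta>0$ put
\[
\varepsilon(\beta)=
\begin{cases}
1/(p^\beta-1)&\text{if }\beta\in\ZZ,\\
p/(p^{\lceil\beta\rceil}-1)&\text{otherwise.}
\end{cases}
\]

\section{The general case}\label{SecGeneral}
In Sections \ref{SecGeneral} to \ref{SecMany}, $D$ is any reduced divisor on $C$ and no abelian scheme is involved.

\subsection{Isocrystals and lattices}\label{SecSetup}
Let $L/\QQ_p$ be a finite extension with valuation ring $\mc O$, uniformizer $\varpi$ and residue field $\kappa\supset\FF_q$. We enlarge $L$ so that it contains the finitely many rational powers of $p$ used below. Choose a smooth lift $(\mc C,\mc D)$ of $(C,D)$ over $W(\FF_q)$ and put
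\[
\mc Y=\mc C\otimes_{\ZZ_p}\mc O,\qquad Y=C\otimes_{\FF_p}\kappa .
\]
Then $\mc Y$ is a regular surface, and $Y$ is a disjoint union of $n$ smooth curves over $\kappa$. We write $F$ for the absolute Frobenius of $C$ and for $F\otimes\mathrm{id}:Y\to Y$. The latter permutes the components of $Y$ and is a relative Frobenius on each of them.

By \cite[Theorem 6.2]{kato} and formal GAGA, a locally free logarithmic crystal on $(C,D)$ with an action of $\mc O$ is the same as a vector bundle on $\mc Y$ with a topologically quasi-nilpotent logarithmic connection $\nabla$. By an \emph{$F$-isocrystal} we mean $\mc E=\Lambda_0[1/p]$, for such a crystal $\Lambda_0$, together with an $L$-linear horizontal isomorphism $\varphi:F^*\mc E\to\mc E$. Let $r$ be its rank over $\mc Y[1/p]$. The existence of $\varphi$ forces the residues of $\nabla$ to be nilpotent. Hence
\begin{equation}\label{EqDegZero}
\text{every $\nabla$-stable subbundle of $\mc E$ has degree $0$.}
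\end{equation}

A \emph{lattice} is a $\nabla$-stable vector bundle $\Lambda\subset\mc E$ on $\mc Y$ with $\Lambda[1/p]=\mc E$. It is commensurable with $\Lambda_0$, so it is again a crystal. In particular $T\Lambda=\varphi(F^*\Lambda)$ is a lattice. If $M=\Lambda/\varpi\Lambda$, then the reduction of $F^*\Lambda$ is $F^*M$ with its canonical connection. By Cartier descent, the subbundles of $F^*M$ stable under this connection are exactly the $F^*G$ with $G\subset M$ a subbundle.

Let $\bar\eta$ be an algebraically closed generic point of $C$. Evaluating a lattice on $W(k(\bar\eta))$ gives a lattice $\Lambda_{\bar\eta}$ in the isocrystal $\mc E_{\bar\eta}$. This is a faithfully flat base change of the stalks of $\Lambda$ at the generic points of $Y$. As lattices are reflexive, inclusions between them can be tested at $\bar\eta$.

\begin{defn}
A closed point $x\in C\setminus D$ is \emph{central} for $\mc E$ if $\varphi^{n(x)}$ acts on the fiber $\mc E_x$ by a scalar in $L$.
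\end{defn}

We fix a finite non-empty set $S$ of central points and assume that $\mc E_{\bar\eta}$ is not isoclinic. The mean of the slopes is the same at all points. After multiplying $\varphi$ by a scalar, we may assume that it is $0$. The scalars attached to the points of $S$ are then units.

Let $-a<0$ and $b>0$ be the smallest and the largest slope of $\mc E_{\bar\eta}$, and let $r_a$ and $r_b$ be the ranks of the corresponding isoclinic parts. Put
\[
s=a+b,\qquad\theta=a/s,\qquad m=r-r_a-r_b,
\]
and
\[
\alpha=\sum_{x\in S}\varepsilon\bigl(\theta n(x)\bigr)\deg x,\qquad
\alpha'=\sum_{x\in S}\varepsilon\bigl((1-\theta)n(x)\bigr)\deg x .
\]
Passing to the dual $\mc E^\vee$ preserves central points. It interchanges $a$ and $b$, and therefore $\alpha$ and $\alpha'$.

\subsection{Positivity of vector bundles}
Vector bundles on $Y$ may have different ranks on different components. For such a bundle $G$, let $\mu(G)$ be the infimum of the numbers $\deg Q/(p^e\rk Q)$, where $e\geq0$ and $Q$ is a non-zero quotient bundle of $F^{e*}G$ on one component of $Y$. We put $\mu(0)=+\infty$. Since $G$ is a quotient of a sum of line bundles, $\mu(G)>-\infty$.

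\begin{lem}\label{LemMu}
Let $\mc L$ be a line bundle on $C$, also regarded as a line bundle on $Y$.
\begin{enumerate}
\item If $G\to G'$ is generically surjective, then $\mu(G')\geq\mu(G)$.
\item If $G$ is an extension of $G''$ by $G'$, then $\mu(G)\geq\min(\mu(G'),\mu(G''))$.
\item We have $\mu(F^*G)=p\mu(G)$ and $\mu(G\otimes\mc L)=\mu(G)+\deg\mc L$.
\item If there is a non-zero pairing $G\otimes G'\to\mc L$, then $\mu(G)+\mu(G')\leq\deg\mc L$.
\end{enumerate}
\end{lem}
\begin{proof}
The first three statements follow from the definition. For the last, let $I\neq0$ be the image of $G\to G'^\vee\otimes\mc L$ on some component. Then $\mu(G)\leq\deg I/\rk I$. The map $G'\to I^\vee\otimes\mc L$ is generically surjective, so $\mu(G')\leq\deg\mc L-\deg I/\rk I$.
\end{proof}

\subsection{A semistable lattice}
\begin{defn}
A lattice $\Lambda$ is \emph{adapted} if $\Phi=p^a\varphi$ maps $F^*\Lambda$ into $\Lambda$ and $V=p^b\varphi^{-1}$ maps $\Lambda$ into $F^*\Lambda$. In this case a subbundle $G$ of $M=\Lambda/\varpi\Lambda$ is \emph{invariant} if it is $\nabla$-stable and satisfies $\Phi(F^*G)\subset G$ and $V(G)\subset F^*G$.
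\end{defn}

The maps $\Phi$ and $V$ are horizontal and satisfy $\Phi V=p^s$ and $V\Phi=p^s$. Both composites therefore vanish modulo $\varpi$. The dual of an adapted lattice is adapted, and its map $V$ is the transpose of $\Phi$.

\begin{lem}\label{LemAdapted}
Adapted lattices exist.
\end{lem}
\begin{proof}
The operators $p^a\varphi$ and $p^b\varphi^{-1}$ on $\mc E_{\bar\eta}$ have non-negative slopes. By the Dieudonn\'e--Manin classification, the sum
\[
P=\sum_{k\geq0}\bigl((p^a\varphi)^k\Lambda_{0,\bar\eta}+(p^b\varphi^{-1})^k\Lambda_{0,\bar\eta}\bigr)
\]
is bounded. It thus equals the sum over $k\leq K$ for some $K$. It is stable under both operators, because their product is $p^s$. Let $\Lambda$ be the reflexive hull of
\[
\sum_{k=0}^K\bigl(p^{ka}T^{K+k}\Lambda_0+p^{kb}T^{K-k}\Lambda_0\bigr).
\]
This is a lattice, since $\mc Y$ is a regular surface. We have $\Lambda_{\bar\eta}=\varphi^KP$, so $\Lambda$ is adapted.
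\end{proof}

In the next statement and its proof, degrees and ranks are summed over the components of $Y$, and the slope of a bundle is their quotient.

\begin{prop}\label{PropLangton}
There is an adapted lattice whose reduction has no invariant subbundle of positive degree.
\end{prop}
\begin{proof}
We follow \cite{langton}. Suppose that there is no such lattice. Given an adapted lattice $\Lambda_i$ with reduction $M_i$, choose a non-zero invariant subbundle $G_i\subset M_i$ of maximal slope, and of maximal rank among those. Its slope is positive. The kernel $\Lambda_{i+1}$ of $\Lambda_i\to M_i/G_i$ is again adapted. There is an exact sequence
\[
0\to M_i/G_i\xrightarrow{\ \varpi\ }M_{i+1}\to G_i\to0
\]
compatible with $\nabla$, $\Phi$ and $V$. We start with an adapted lattice $\Lambda_1$ from Lemma \ref{LemAdapted} and iterate.

Every non-zero invariant subbundle of $M_i/G_i$ has smaller slope than $G_i$. The image of $G_{i+1}$ in $G_i$, if non-zero, has slope at most that of $G_i$. Hence the slopes of the $G_i$ do not increase, and $G_{i+1}\to G_i$ is injective whenever the two slopes agree. The slopes are positive and have bounded denominators. So the slopes, and then the ranks, are eventually constant. After renumbering, all maps $G_{i+1}\to G_i$ are isomorphisms.

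It follows that multiplication by $\varpi$ induces isomorphisms
\[
\Lambda_i/\Lambda_{i+1}=M_i/G_i\longrightarrow M_{i+1}/G_{i+1}=\Lambda_{i+1}/\Lambda_{i+2}.
\]
Thus the $\Lambda_1/\Lambda_{i+1}$ form a compatible system of locally free quotients of $\Lambda_1/\varpi^i\Lambda_1$. Their limit is a locally free quotient of $\Lambda_1$. Its kernel is a $\nabla$-stable subbundle lifting $G_1$. Since $\deg G_1>0$, this contradicts \eqref{EqDegZero}.
\end{proof}

From now on $\Lambda$ is a lattice as in Proposition \ref{PropLangton}, and $M=\Lambda/\varpi\Lambda$. In particular,
\begin{equation}\label{EqSemistable}
\text{no non-zero invariant subbundle $G\subset M$ has $\mu(G)>0$.}
\end{equation}

\subsection{Verschiebung at a central point}
For $e\geq1$ consider the iterate
\[
V^{(e)}=F^{(e-1)*}V\circ\dots\circ F^*V\circ V:M\to F^{e*}M .
\]

\begin{prop}\label{PropLocal}
Let $x\in S$ and $\beta=\theta n(x)$. There are integers $o_e(x)\geq0$ such that $V^{(e)}$ vanishes to order at least $o_e(x)$ above $x$, and
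\[
\lim_{e\to\infty}p^{-e}o_e(x)=\varepsilon(\beta).
\]
\end{prop}
\begin{proof}
Identify the completed local ring of $\mc C$ at $x$ with $R=W(k(x))[\![t]\!]$, and use the Frobenius lift $\sigma$ with $\sigma(t)=t^p$. Choose a basis of $\Lambda$ over $R\otimes_{\ZZ_p}\mc O$ and apply $\sum_{i<p}(-t)^i\nabla_{d/dt}^i/i!$ to it. In the new basis the connection matrix is divisible by $t^{p-1}$. The same holds for $F^*\Lambda$. As $\Phi$ and $V$ are horizontal, the derivatives of their matrices are divisible by $t^{p-1}$. So these matrices have the form
\[
\Phi=\Phi_0+\sum_{\nu\geq p}\Phi_\nu t^\nu,\qquad V=V_0+\sum_{\nu\geq p}V_\nu t^\nu .
\]

Centrality of $x$ means that $\Phi_0\sigma(\Phi_0)\cdots\sigma^{n(x)-1}(\Phi_0)=up^{an(x)}$ with $u\in\mc O^\times$. Multiply this identity on the left by $\sigma^{l-1}(V_0)\cdots V_0$ and use $V_0\Phi_0=p^s$. We obtain
\begin{equation}\label{EqRun}
v\bigl(\sigma^{l-1}(V_0)\cdots\sigma(V_0)V_0\bigr)\geq ls-an(x)=s(l-\beta),\qquad1\leq l\leq n(x).
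\end{equation}

The matrix of $V^{(e)}$ is the reduction of the sum of the terms
\begin{equation}\label{EqTerm}
\sigma^{e-1}(V_{\nu_{e-1}})\cdots\sigma(V_{\nu_1})V_{\nu_0}\;t^{\sum_i\nu_ip^i},
\end{equation}
where each $\nu_i$ is $0$ or at least $p$. Fix a term that is non-zero modulo $\varpi$. We bound its exponent from below.

\smallskip
\textbf{Case 1:} $\beta\notin\ZZ$. Put $l=\lceil\beta\rceil\leq n(x)$. By \eqref{EqRun}, no $l$ consecutive $\nu_i$ vanish. Dividing the indices into blocks of length $l$, starting from the top, gives
\[
\sum_i\nu_ip^i\geq p\sum_{1\leq k\leq e/l}p^{e-kl}.
\]
Take the right-hand side as $o_e(x)$. Then $p^{-e}o_e(x)$ tends to $p/(p^l-1)$.

\smallskip
\textbf{Case 2:} $\beta\in\ZZ$. Then $1\leq\beta\leq n(x)-1$. For an interval $I\subset\{0,\dots,e-1\}$ put $c(I)=\sum_{i\in I}\lfloor\nu_i/p\rfloor$. We claim that
\begin{equation}\label{EqInterval}
|I|\leq(c(I)+1)\beta\qquad\text{for all intervals }I.
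\end{equation}
Suppose not, and let $I$ be a minimal interval violating it. Let $P_I$ be the product of the matrices in \eqref{EqTerm} with index in $I$. It suffices to show that $v(P_I)>0$. If $c(I)=0$, then $|I|=\beta+1$ and this is \eqref{EqRun}. So let $c(I)>0$.

By minimality, every run of zeros of $(\nu_i)_{i\in I}$ has length at most $\beta$. A run $J$ lying between two non-zero entries has length at most $\beta-1$. Indeed, if $|J|=\beta$, write $I=I_1\cup I_2$ with proper subintervals meeting exactly in $J$. Then
\[
|I|=|I_1|+|I_2|-\beta\leq(c(I_1)+c(I_2)+1)\beta=(c(I)+1)\beta,
\]
contrary to the choice of $I$.

Next, expand $V=p^s\Phi^{-1}$ as the formal power series
\[
V=\sum_{k\geq0}(-p^{-s})^k\bigl(V_0(\Phi-\Phi_0)\bigr)^kV_0 .
\]
It shows that for $\nu>0$ the matrix $V_\nu$ is a sum of terms
\[
\pm p^{-sk}\,V_0\Phi_{d_1}V_0\cdots\Phi_{d_k}V_0,\qquad1\leq k\leq\lfloor\nu/p\rfloor .
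\]
Substitute these into $P_I$. Each resulting summand is $\pm p^{-sc}$ times a word, for some $1\leq c\leq c(I)$. The word has $c$ letters that are Frobenius twists of matrices $\Phi_d$. They separate $|I|+c$ twists of $V_0$ into $c+1$ blocks. Each block is a Frobenius twist of a product as in \eqref{EqRun}. By the preceding paragraph its length is at most $\beta+1\leq n(x)$, so \eqref{EqRun} applies to it. As the $\Phi_d$ are integral, the summand has valuation at least
\[
s\bigl(|I|+c-(c+1)\beta\bigr)-sc=s\bigl(|I|-(c+1)\beta\bigr)>0.
\]
This proves \eqref{EqInterval}.

List the indices $i$ in decreasing order, each repeated $\lfloor\nu_i/p\rfloor$ times. Apply \eqref{EqInterval} to the top $k\beta+1$ indices, where $k\beta+1\leq e$. It shows that the $k$-th entry of the list exists and is at least $e-1-k\beta$. Hence
\[
\sum_i\nu_ip^i\geq\sum_{1\leq k\leq(e-1)/\beta}p^{e-k\beta}.
\]
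Take the right-hand side as $o_e(x)$. Then $p^{-e}o_e(x)$ tends to $1/(p^\beta-1)$.
\end{proof}

\subsection{Two positive subbundles}\label{SecU}
The lattice $\Lambda_{\bar\eta}$ is the direct sum of a part of rank $r_b$ on which $V$ is bijective and a part on which $V$ is topologically nilpotent. So on each component of $Y$ the generic rank of $V^{(e)}$ is at least $r_b$, with equality for large $e$. The same holds for $M^\vee$, with $r_a$ in place of $r_b$. Let $e_0\geq1$ be minimal such that both equalities hold on all components for $e\geq e_0$.

Let $U_e\subset F^{e*}M$ be the saturation of the image of $V^{(e)}$. Define $U'_e\subset F^{e*}M^\vee$ in the same way. Since $V^{(e+1)}=F^*V^{(e)}\circ V$, a comparison of ranks gives
\begin{equation}\label{EqUstable}
U_{e+1}=F^*U_e\qquad(e\geq e_0).
\end{equation}

\begin{prop}\label{PropPositive}
For $e\geq e_0$ we have $\mu(U_e)\geq p^e\alpha$ and $\mu(U_e')\geq p^e\alpha'$.
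\end{prop}
\begin{proof}
Put $Z_e=\sum_{x\in S}o_e(x)\,x$. By Proposition \ref{PropLocal}, $V^{(e)}$ induces a generically surjective map $M\to U_e(-Z_e)$. Therefore $\mu(U_e)\geq\mu(M)+\deg Z_e$. By \eqref{EqUstable}, the number $p^{-e}\mu(U_e)$ does not depend on $e\geq e_0$. Divide by $p^e$ and let $e$ tend to infinity. The second inequality is the first one for $\mc E^\vee$.
\end{proof}

\section{The case of two slopes}\label{SecTwo}
\subsection{The Kodaira--Spencer pairing}
\begin{thm}\label{ThmTwo}
If $m=0$, then $\alpha+\alpha'\leq\chi$.
\end{thm}
\begin{proof}
Modulo $\varpi$ we have $\Phi V=0$. The generic ranks of $V$ and $\Phi$ are at least $r_b$ and $r_a$, and $r_a+r_b=r$. So both bounds are equalities, $e_0=1$ and $U_1=\ker\Phi$. It follows that $U_1'$ is the annihilator of $U_1$.

As $V$ is horizontal, $U_1$ is $\nabla$-stable. Hence $U_1=F^*U$ for a subbundle $U\subset M$, and $U_1'=F^*(U^\perp)$. Proposition \ref{PropPositive} gives
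\[
\mu(U)\geq\alpha>0,\qquad\mu(U^\perp)\geq\alpha'.
\]
Consider the $\mc O_Y$-bilinear pairing
\[
U\otimes U^\perp\to\Omega,\qquad u\otimes u'\mapsto\langle\nabla u,u'\rangle .
\]
If it vanished, $U$ would be $\nabla$-stable. Since $V(M)\subset F^*U$ and $\Phi(F^*U)=0$, it would be invariant, contradicting \eqref{EqSemistable}. So the pairing is non-zero, and Lemma \ref{LemMu}(4) gives the result.
\end{proof}

\subsection{A numerical lemma}
\begin{lem}\label{LemNumerical}
Let $h\geq1$ be an integer and $0<\beta<h$. Then $\varepsilon(\beta)+\varepsilon(h-\beta)\geq\gamma(h)$.
\end{lem}
\begin{proof}
The function $u(i)=1/(p^i-1)$ is convex. Hence $u(i)+u(i')\geq\gamma(i+i')$ for positive integers $i,i'$. This settles the case $\beta\in\ZZ$.

Otherwise $\lceil\beta\rceil+\lceil h-\beta\rceil=h+1$, so the sum is at least $p\gamma(h+1)$. It remains to see that $p\gamma(h+1)\geq\gamma(h)$. For $h=1$ this is an equality. For $h=2j$ it follows from $pu(j)\geq2u(j)$. For $h=2j+1\geq3$ it reads $(2p-1)u(j+1)\geq u(j)$, which is equivalent to $(p-1)(p^j-2)\geq0$.
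\end{proof}

\begin{cor}\label{CorTwo}
If $m=0$, then $\sum_{x\in S}\gamma(n(x))\deg x\leq\chi$.\qed
\end{cor}

\section{The case of intermediate slopes}\label{SecMany}
We now allow any $m$. Fix $e\geq e_0$ and put
\[
h=(m+1)\max(\chi,0),\qquad c=h/(p-1).
\]

\subsection{Closure under the connection}
For a subbundle $G\subset F^{i*}M$, let $G^\nabla$ be the smallest $\nabla$-stable subbundle containing it.

\begin{lem}\label{LemClosure}
Let $0\leq i\leq e$, and let $G\subset F^{i*}M$ be a subbundle with $U_e\subset F^{(e-i)*}G$ and $\mu(G)>h$. Then $\mu(G^\nabla)\geq\mu(G)-h$.
\end{lem}
\begin{proof}
Put $G_0=G$. Let $G_{j+1}/G_j$ be the saturation of the image of the linear map $G_j\otimes\Omega^{-1}\to F^{i*}M/G_j$ induced by $\nabla$. By Lemma \ref{LemMu},
\[
\mu(G_j)\geq\mu(G)-j\max(\chi,0)>0\qquad(j\leq m+1).
\]
As $\mu(U'_e)>0$, Lemma \ref{LemMu}(4) shows that $F^{(e-i)*}G_j$ annihilates $U'_e$ for these $j$. So on each component of $Y$, the ranks of $G_0\subset\dots\subset G_{m+1}$ lie between $r_b$ and $r-r_a=r_b+m$. Two consecutive terms must agree on that component. Hence $G_{m+1}=G^\nabla$.
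\end{proof}

\subsection{The bound}
\begin{thm}\label{ThmMany}
We have $\chi>0$ and
\[
\sum_{x\in S}p^{-\lfloor n(x)/2\rfloor}\deg x\leq\frac{p+1}{p-1}(m+1)\chi .
\]
\end{thm}
\begin{proof}
Replacing $\mc E$ by its dual at the outset, we may assume that $\theta\leq1/2$. Since $\varepsilon(\beta)>p^{-\lfloor\beta\rfloor}$, the left-hand side is then at most $\alpha$. It suffices to prove $\alpha\leq(p+1)c$, which also forces $\chi>0$. Suppose that $\alpha>(p+1)c$. We construct a subbundle contradicting \eqref{EqSemistable}.

First we descend $U_e$ to $M$. Put $H_e=U_e$, and define $H_{i-1}\subset F^{(i-1)*}M$ by $F^*H_{i-1}=H_i^\nabla$. Proposition \ref{PropPositive}, Lemma \ref{LemClosure} and descending induction give
\[
p^{-i}\mu(H_i)\geq\alpha-h\sum_{i<l\leq e}p^{-l}\geq\alpha-c>pc\geq h .
\]
Thus $H=H_0$ satisfies $\mu(H)>pc$. By construction it is the smallest subbundle of $M$ with $U_e\subset F^{e*}H$.

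Let $H'=V^{-1}(F^*H)$. This is a $\nabla$-stable subbundle of $M$ containing the image of $\Phi$. The map $F^{e*}V$ sends $U_e$ into $U_{e+1}=F^*U_e\subset F^{(e+1)*}H$. Hence $U_e\subset F^{e*}H'$, and so $H\subset H'$.

Put $B_0=H^\nabla$. Given $B_i$, let $G$ be the saturation of $H+\Phi(F^*B_i)$ and put $B_{i+1}=G^\nabla$. We have $\mu(B_0)>pc-h=c$. If $\mu(B_i)>c$, then $\mu(G)>pc$, and Lemma \ref{LemClosure} gives $\mu(B_{i+1})>c$. The $B_i$ increase, so they stabilize at a non-zero subbundle $B$ with $\mu(B)>c\geq0$.

The bundle $B$ is stable under $\nabla$ and $\Phi$. All $B_i$ lie in $H'$, so $V(B)\subset F^*H\subset F^*B$. Thus $B$ is invariant, a contradiction.
\end{proof}

\section{Abelian schemes}\label{SecAbelian}
We return to the triple $(C,A,E)$ of the introduction and fix a prime $\ell\neq p$. Let $\mathbf G$ be the Zariski closure of the geometric monodromy group of $V_\ell A$. Its identity component is semisimple by \cite[Corollaire 3.4.13]{deligne}, and non-trivial by assumption.

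\subsection{The isocrystal}
\begin{lem}\label{LemNotIsoclinic}
There is a prime $\mf p\mid p$ of $E$ such that the generic fiber of $A[\mf p^\infty]$ is not isoclinic.
\end{lem}
\begin{proof}
Suppose not. By Grothendieck's specialization theorem \cite[Theorem 2.3.1]{katz}, every $A_y[\mf p^\infty]$ is then isoclinic, for all closed points $y\in C^\circ$. The $E$-linear characteristic polynomial of the Frobenius endomorphism of $A_y$ has coefficients in $E$. A quotient of two of its roots has absolute value $1$ at all places away from $p$, because the roots are Weil numbers. It has absolute value $1$ at the places above $p$ because the $A_y[\mf p^\infty]$ are isoclinic. It is therefore a root of unity, whose order is bounded in terms of $\dim A$.

By Chebotarev's theorem, a fixed power of every element of $\mathbf G$ has a single eigenvalue on each $E$-eigenspace of $V_\ell A\otimes\overline{\QQ}_\ell$. A maximal torus of $\mathbf G$ thus acts by scalars on each eigenspace, so it is central. This is impossible in a non-trivial connected semisimple group.
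\end{proof}

\begin{proof}[Proof of Theorems \ref{ThmA} and \ref{ThmC}]
Let $\mf p$ be such that the generic fiber of $A[\mf p^\infty]$ is not isoclinic. Since $A$ is semistable, its Dieudonn\'e crystal extends functorially to a locally free logarithmic $F$-crystal $\mathbb D$ on $(C,D)$, see \cite[\S4]{kt}. Let $L$ contain all conjugates of $E$, and choose an embedding $\iota:E\to L$ inducing $\mf p$. Let $\mc E$ be the $\iota$-eigenspace of $\mathbb D\otimes_{\ZZ_p}L$. Its intersection with $\mathbb D\otimes_{\ZZ_p}\mc O$ is a lattice, so $\mc E$ is an $F$-isocrystal in the sense of Section \ref{SecSetup}.

The slopes of $\mc E$ are those of $A[\mf p^\infty]$. An isoclinic part of height $w$ contributes a part of rank $w/[E_{\mf p}:\QQ_p]$. If $x$ is central for $A$, with Frobenius endomorphism $\pi_x\in E$, then $\varphi^{n(x)}$ acts on $\mc E_x$ by $\iota(\pi_x)$. So $x$ is central for $\mc E$. Now apply Corollary \ref{CorTwo} and Theorem \ref{ThmMany} to all finite non-empty sets of central points.

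Intermediate slopes lie strictly between $0$ and $1$. Hence $m\leq2c$ if the generic $p$-rank is $\dim A-c$. The statements about $\lambda(A)$ follow from Lemma \ref{LemLimit} below.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{CorOrd} and \ref{CorHB}]
If $A$ is generically ordinary, or if $[E:\QQ]=\dim A$, then each $A[\mf p^\infty]$ has at most two generic slopes. By Lemma \ref{LemNotIsoclinic}, one of them has exactly two. This proves Corollary \ref{CorOrd}.

In Corollary \ref{CorHB}, the polarization makes the slopes of $A[\mf p^\infty]$ symmetric about $1/2$. So $\theta=1/2$, and Theorem \ref{ThmTwo} gives $2Np/(p^{(n+1)/2}-1)\leq\chi$.
\end{proof}

\subsection{The tower}\label{SecTower}
Assume that $N>0$, so that $\chi>0$ by Theorem \ref{ThmMany}. Let $\Gamma$ be the image of
\[
\pi_1(C^\circ)\to\Aut_{E\otimes\QQ_\ell}(V_\ell A)/(E\otimes\QQ_\ell)^\times .
\]
It is infinite, since the identity component of $\mathbf G$ is non-trivial and has finite center. Choose a decreasing sequence of open normal subgroups $\Gamma_i$ with trivial intersection, and let $C_i\to C$ be the corresponding coverings of smooth projective curves.

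\begin{lem}\label{LemLimit}
The $C_i$ are geometrically connected over $\FF_q$, and $|C_i(\FF_q)|/g(C_i)$ tends to $2N/\chi$.
\end{lem}
\begin{proof}
The algebra $\End(A_x)\otimes\QQ_\ell$ acts faithfully on $V_\ell A$. So the Frobenius element at $x$ is trivial in $\Gamma$ if and only if $x$ is central. A central rational point therefore splits completely in $C_i$, which makes $C_i$ geometrically connected. For large $i$, no other point of $C^\circ(\FF_q)$ has a rational preimage.

The inertia groups along $D$ act by non-trivial unipotent matrices. So the coverings are tame, and their ramification indices along $D$ tend to infinity. It follows that $|C_i(\FF_q)|/[\Gamma:\Gamma_i]$ tends to $N$. By the Hurwitz formula, $(2g(C_i)-2)/[\Gamma:\Gamma_i]$ tends to $\chi$.
\end{proof}

\section{The split unitary case}\label{SecUnitary}
We now prove Theorem \ref{ThmB}. The case $n=2$ is classical: a modular curve of full level at least $3$ and prime to $p$ has a model over $\FF_{p^2}$ on which its $(p-1)\chi/2$ supersingular points are rational with Frobenius $-p$, see \cite{ihara1}.

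Let $n\geq3$. Write $n=fr$ and $r=j+k$ with coprime integers $j,k\geq1$. Put $q_0=p^f$, and define $d$ by $0<d<r$ and $jd\equiv-1\pmod r$.

\subsection{The PEL datum}
Let $\xi=(1+\sqrt{1-4p})/2$. Then $p=\xi\bar\xi$ splits in $\QQ(\xi)$. Let $E^+$ be a totally real field of degree $f$ in which $p$ is inert. Put $E=E^+(\xi)$ and $\mf p=\xi\mc O_E$. Take the unitary PEL datum given by a hermitian space $\mathbb V$ of dimension $r$ over $E$. With respect to the CM type induced from $\QQ(\xi)$, its signature is to be $(d,r-d)$ at one real place and $(0,r)$ at the others. Let $\mc A$ be the special fiber over $\FF_q$ of the associated moduli space with Iwahori level at $p$ and sufficiently small level away from $p$, as in \cite{rz} and \cite{hartwig}.

The polarization identifies the $\bar{\mf p}$-part of the $p$-divisible group with the dual of $X=A[\mf p^\infty]$. The group $X$ has height $fr$ and dimension $d$. It carries an action of $W(\FF_{q_0})$, which acts on the Lie algebra through a single embedding. The level structure at $p$ is a complete periodic chain of isogenies starting at $X$.

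Over a perfect base, take the components of the contravariant Dieudonn\'e modules at this embedding. They form a chain $(M_i)_{i\in\ZZ}$ of lattices of rank $r$ with $M_{i-r}=pM_i$. The $f$-th power $\phi$ of Frobenius acts on them. Let $H_i\subset M_{i+r-d}$ be the preimage of the Hodge filtration. Since the Hodge filtration vanishes at the other embeddings,
\begin{equation}\label{EqHodge}
\phi(H_i)=pM_{i+r-d}=M_{i-d}.
\end{equation}
The KR stratification records the relative position of the chains $(H_i)$ and $(M_i)$. The zero-dimensional stratum $\mc A_\tau$ is given by $H_i=M_i$ for all $i$.

This stratum is non-empty. Indeed, the basic Newton stratum at hyperspecial level is non-empty \cite{vw}. The isoclinic isocrystal at one of its points contains a complete periodic chain with $\phi(M_i)=M_{i-d}$, and this chain defines an isogenous point of $\mc A_\tau$.

\subsection{Rationality of the minimal stratum}
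Put $\pi=\xi^d\bar\xi^{\,n-d}$. Then $\pi\bar\pi=q$, and $\pi$ is a unit away from $p$. Let the Frobenius of $\FF_q$ act on $\mathbb V\otimes\mathbb A_f^p$ by $\pi$. Using this sheaf in the definition of the level structure gives an $\FF_q$-form $\mc A'$ of $\mc A$. It again carries a universal chain of abelian schemes.

\begin{lem}\label{LemRational}
Every geometric point of $\mc A_\tau$ is an $\FF_q$-point of $\mc A'$, with Frobenius endomorphism $\pi$.
\end{lem}
\begin{proof}
At such a point \eqref{EqHodge} gives $\phi^rM_i=p^dM_i$. So the $q$-Frobenius of $X$ has kernel $X[p^d]$, and that of $X^\vee$ has kernel $X^\vee[p^{n-d}]$. The same holds for all members of the chain. Hence the $q$-Frobenius $A\to A^{(q)}$ has the same kernel as $\pi$. There is then a unique isomorphism $A^{(q)}\to A$ whose composite with Frobenius is $\pi$. It respects the action of $\mc O_E$ and the chain, and it respects the polarization because $\pi\bar\pi=q$. It changes the level structure by $\pi$. This is the descent datum required by the moduli problem $\mc A'$.
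\end{proof}

\subsection{A KR stratum of dimension one}
Let $Z\subset\mc A'$ be the closed subscheme defined by $H_i=M_i$ for $i\not\equiv0\pmod r$. Over a general base this means that the Hodge filtration in $M_{i+r-d}/p$ is the image of $M_i/p$. On $Z$ we have the line bundles
\[
\mc L_i=M_i/M_{i-1},\qquad\mc S=H_0/M_{-1},\qquad\mc Q=M_1/H_0,
\]
defined as subquotients of de Rham cohomology. The bundle $\mc L_i$ depends only on $i$ modulo $r$.

The corresponding subscheme of the local model is the projective line of all lines $\mc S\subset M_1/M_{-1}$. By the local model diagram, $Z$ is a smooth curve. It is the union of $\mc A_\tau$ and one KR stratum of dimension one. Moreover, each of the maps $\mc S\to\mc L_1$ and $\mc L_0\to\mc Q$ has the reduced divisor $\mc A_\tau$ as its zero scheme. By Grothendieck--Messing theory,
\begin{equation}\label{EqKS}
\Omega^1_Z\cong\mc S\otimes\mc Q^{-1}.
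\end{equation}

\begin{lem}\label{LemZ}
On $Z\setminus\mc A_\tau$ the group $X$ has exactly two slopes, namely $(jd+1)/(jn)$ and $(kd-1)/(kn)$. The curve $Z$ is projective.
\end{lem}
\begin{proof}
On $Z\setminus\mc A_\tau$, the operator $\phi$ lies in the Iwahori double coset of an affine permutation $w$ of length one. This permutation interchanges $lr$ and $lr+1$ for all $l$ and then subtracts $d$. Modulo $r$ it has two cycles, of lengths $j$ and $k$, and
\[
w^j(1)=1-(jd+1),\qquad w^k(0)=-(kd-1).
\]
So its Newton slopes are $(jd+1)/(jr)$ and $(kd-1)/(kr)$. Elements of length zero are basic, so $w$ has minimal length in its conjugacy class. The double coset of such an element lies in a single Frobenius conjugacy class \cite[Theorem 3.5]{he}. Dividing by $f$ gives the slopes of $X$.

Suppose that $A$ did not have potentially good reduction at some place of the function field of a component of $Z$. The torus and the lattice in its Raynaud uniformization would carry actions of $\mc O_E$. Then $X$ would generically have both slope $0$ and slope $1$. This forces $kd=1$ and $j+1=jn$, hence $n=2$, which we have excluded. The valuative criterion now shows that $Z$ is proper.
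\end{proof}

\subsection{The genus}
Let $C$ be a connected component of $Z$ that meets $\mc A_\tau$, and let $N_\tau$ be the number of geometric points of $C\cap\mc A_\tau$. By Lemma \ref{LemRational} these points are rational and central. In particular $C$ is geometrically connected.

\begin{prop}\label{PropGenus}
We have
\[
2g(C)-2=N_\tau\Bigl(\frac1{q_0^j-1}+\frac1{q_0^k-1}\Bigr).
\]
\end{prop}
\begin{proof}
Degrees of line bundles can be compared after pulling back to the perfection of $C$. There \eqref{EqHodge} gives $(H_i/H_{i-1})^{\otimes q_0}\cong\mc L_{i-d}$. Hence
\[
\deg\mc L_{-d}=q_0\deg\mc S,\qquad\deg\mc L_{1-d}=q_0\deg\mc Q,
\]
and $\deg\mc L_{i-d}=q_0\deg\mc L_i$ for $i\not\equiv0,1$. Repeated subtraction of $d$ modulo $r$ leads from $0$ to $1$ in $j$ steps, and from $1$ back to $0$ in $k$ steps. Therefore
\[
\deg\mc L_1=q_0^j\deg\mc S,\qquad\deg\mc L_0=q_0^k\deg\mc Q .
\]
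Counting the zeros of $\mc S\to\mc L_1$ and of $\mc L_0\to\mc Q$ gives
\[
N_\tau=(q_0^j-1)\deg\mc S=-(q_0^k-1)\deg\mc Q .
\]
The claim follows from \eqref{EqKS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
For odd $n$ take $(f,j,k)=(1,\frac{n-1}2,\frac{n+1}2)$, so that $d=2$. For even $n$ take $(f,j,k)=(\frac n2,1,1)$. In both cases Proposition \ref{PropGenus} reads $\chi=N_\tau\gamma(n)$. By Lemma \ref{LemZ}, $X$ has two slopes at the generic point of $C$, whereas it is isoclinic on $\mc A_\tau$. A family with finite geometric monodromy has constant Newton polygon, so the monodromy here is infinite. Theorem \ref{ThmA} therefore applies and gives $N\leq N_\tau$. Hence $N=N_\tau$ and $\lambda(A)=2/\gamma(n)$.
\end{proof}

\begin{remark}
For odd $n\geq5$, both slopes in Lemma \ref{LemZ} lie strictly between $0$ and $1$. These extremal curves therefore lie in the $p$-rank $0$ locus of the unitary Shimura variety of signature $(2,n-2)$, whose dimension is computed in \cite{hartwig}.
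\end{remark}

\end{document}
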